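\documentclass[11pt]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\theoremstyle{definition}
\newtheorem*{definition*}{Definition}

\newcommand{\IN}{\mathbb N}
\newcommand{\IT}{\mathbb T}
\newcommand{\C}{\mathcal C}
\newcommand{\F}{\mathcal F}
\newcommand{\U}{\mathcal U}
\newcommand{\w}{\omega}
\newcommand{\Ra}{\Rightarrow}
\newcommand{\One}{\mathsf{T_{\!1}S}}
\newcommand{\Haus}{\mathsf{T_{\!2}S}}
\newcommand{\Zero}{\mathsf{T_{\!z}S}}

\title[Absolutely closed commutative semigroups]{Absolutely closed commutative semigroups:\\ a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Banakh and Bardyla proved that all homomorphic images of a commutative semigroup $X$ in Hausdorff topological semigroups are closed exactly when $X$ is chain-finite, bounded, group-finite and Clifford+finite, and that it is enough to test zero-dimensional targets. They also proved that for $T_1$ targets the corresponding property characterizes finite commutative semigroups. We give a short proof of both theorems, with all their equivalent conditions. It uses Ramsey's theorem and textbook facts on abelian groups, and no earlier result on closed semigroups.
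\end{abstract}
\maketitle

\section{Introduction and Main Results}

An object of Topological Algebra can be regarded as complete if no ambient object adds a limit point to it. For a semigroup, the strongest requirement of this kind is that no limit point can be added to any of its homomorphic images. This note concerns the algebraic meaning of that requirement in the commutative case.

We work with three classes $\Zero\subseteq\Haus\subseteq\One$ of topological semigroups (multiplication is jointly continuous). Their members are, respectively, Hausdorff with a base of clopen sets, Hausdorff, and $T_1$. The terminology comes from \cite{ACS}.

\begin{definition*} Given a class $\C$ of topological semigroups, we say that a semigroup $X$ is
\begin{itemize}
\item {\em absolutely $\C$-closed} if all homomorphisms from $X$ to members of $\C$ have closed images;
\item {\em injectively $\C$-closed} if this holds for the injective homomorphisms;
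\item {\em $\C$-closed} if this holds for the injective homomorphisms with discrete image;
\item {\em projectively $\C$-closed} if all quotients of $X$ are $\C$-closed;
\item {\em ideally $\C$-closed} if all Rees quotients $X/I$ are $\C$-closed;
\item {\em projectively $\C$-discrete} if all homomorphisms from $X$ to members of $\C$ have discrete images.
\end{itemize}
\end{definition*}

Here $X/I$ is obtained by collapsing an ideal $I$ to a zero, and $X/\emptyset=X$. Absolute $\C$-closedness passes to homomorphic images and implies the other four closedness properties.

Write $E(X)$ for the set of idempotents of $X$, $H_e$ for the maximal subgroup containing $e\in E(X)$, and $H(X)$ for the union of these subgroups. We say that $X$ is
\begin{itemize}
\item {\em chain-finite} if there is no infinite $A\subseteq X$ with $xy\in\{x,y\}$ for all $x,y\in A$;
\item {\em periodic} if each element has an idempotent power;
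\item {\em bounded} if a single exponent $n\ge1$ satisfies $x^n\in E(X)$ for all $x\in X$;
\item {\em group-finite} if all the groups $H_e$ are finite;
\item {\em Clifford+finite} if only finitely many elements lie outside $H(X)$.
\end{itemize}

The subject starts with Stepp's theorem \cite[Theorem 9]{Stepp} that the absolutely $\Haus$-closed semilattices are the chain-finite ones; see \cite{BBm,OK} for its extensions. Commutative semigroups that are $\C$-closed or ideally $\C$-closed were described in \cite{BB}, and the injectively $\C$-closed ones in \cite{Ban1,Ban2}. Our aim is to reprove the two main results of \cite{ACS}.

\begin{theorem}[Banakh--Bardyla]\label{t:1} The following properties of a commutative semigroup $X$ are equivalent:
\begin{enumerate}
\item being absolutely $\One$-closed;
\item being projectively $\One$-closed and projectively $\One$-discrete;
\item being projectively $\Zero$-closed and projectively $\Zero$-discrete;
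\item being finite.
\end{enumerate}
\end{theorem}

\begin{theorem}[Banakh--Bardyla]\label{t:2} If $\Zero\subseteq\C\subseteq\Haus$, then the following properties of a commutative semigroup $X$ are equivalent:
\begin{enumerate}
\item being absolutely $\C$-closed;
\item being ideally $\C$-closed, injectively $\C$-closed and bounded;
\item being ideally $\C$-closed, group-finite and bounded;
\item being chain-finite, bounded, group-finite and Clifford+finite.
\end{enumerate}
\end{theorem}

The proof in \cite{ACS} builds on Stepp's theorem, on both characterization theorems of \cite{BB}, and on results of \cite{BB2,GCCS}. It also gives information on centers of noncommutative semigroups, which we do not consider. The present proof assumes none of these results. It is shorter for four reasons.
\begin{itemize}
\item Sufficiency follows from the choice of one maximal and one minimal idempotent, and Stepp's closedness theorem comes out as a special case (Section~\ref{s:if}).
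\item The Clifford+finite property follows from Ramsey's theorem applied to divisibility (Section~\ref{s:ideal}).
\item Periodicity and group-finiteness are obtained together, from the finiteness of groups of fractions (Section~\ref{s:groups}).
\item Boundedness, the hardest step in \cite{ACS}, is proved after passing to a monoid in which every element other than $1$ generates a bounded ideal. Then it is enough to adjoin one point, whose product with everything except $1$ is zero. This replaces both the centroboundedness and the extension by ultrafilters used in \cite{ACS} (Section~\ref{s:bounded}).
\end{itemize}
Several ingredients are due to Banakh and Bardyla, and they are credited where they occur. The theorems are assembled in Sections~\ref{s:2} and~\ref{s:1}.

\section{Preliminaries}

From now on $X$ is a commutative semigroup, and $X^1$ is $X$ with an identity adjoined. We put $\IN=\{1,2,\dots\}$ and write $\IT$ for the circle group.

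\subsection{Divisibility}
We write $a\mid b$ if $b\in aX^1$. The semilattice $E(X)$ is ordered by
$$e\le f\iff ef=e\iff f\mid e.$$
The semigroup $X$ is chain-finite exactly when this order has no infinite chain. In that case each nonempty subset of $E(X)$ has a minimal and a maximal element, and a minimal element of $E(X)$ is its least element.

For $e\in E(X)$ we have $H_e=\{x\in X:e\mid x\text{ and }x\mid e\}$. It follows that $x^2\mid x$ implies $x\in H(X)$: if $x=x^2u$, then $xu$ is an idempotent and $x\in H_{xu}$.

If $X$ is periodic, let $\pi(x)$ be the unique idempotent power of $x$. The map $\pi$ is a homomorphism, so $a\mid b$ implies $\pi(b)\le\pi(a)$. Also, $x\in H(X)$ if and only if $\pi(x)\mid x$.

By Ramsey's theorem, each infinite subset of $X$ has an infinite subset whose distinct elements are either pairwise comparable or pairwise incomparable under divisibility.

\subsection{Abelian groups}
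By Baer's theorem \cite[21.1]{Fuchs}, a homomorphism from a subgroup of an abelian group $G$ to a divisible abelian group extends to $G$. In particular, for a subgroup $S\subseteq G$ and $g\in G\setminus S$, some character $G\to\IT$ is trivial on $S$ but not at $g$. We also use the fact that a nonempty closed subsemigroup of a compact Hausdorff group is a subgroup \cite[9.16]{HR}.

\begin{lemma}\label{l:torus} If a subsemigroup $P$ generates an infinite abelian group $G$, then there is a homomorphism $\varphi:G\to\IT^\w$ for which $\varphi[P]$ is countable and not closed.
\end{lemma}

\begin{proof} Take a countably infinite subgroup of $G$ and embed it in $\IT^\w$ by countably many characters. Since $\IT^\w$ is divisible, the image lies in a countable divisible subgroup $D\subseteq\IT^\w$. Extend the embedding to a homomorphism $\varphi:G\to D$. If $\varphi[P]$ were closed in $\IT^\w$, it would be a group, and hence equal to $\varphi[G]$. But by the Baire theorem no compact Hausdorff group is countably infinite.
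\end{proof}

\section{A sufficient condition for absolute $\Haus$-closedness}\label{s:if}

The idempotent $e$ in the next proof is chosen as in \cite[Lemma 4.1]{BB}.

\begin{lemma}\label{l:if} If $X$ is chain-finite, bounded, group-finite and Clifford+finite, then $X$ is absolutely $\Haus$-closed.
\end{lemma}

\begin{proof} Let $h:X\to Y\in\Haus$ be a homomorphism. Since $X\setminus H(X)$ is finite, it suffices to show that each $y\in\overline{h[H(X)]}$ belongs to $h[X]$. Fix $n$ such that $x^n\in E(X)$ for all $x\in X$. The identity $x^{n+1}=x$ holds on $H(X)$ and $Y$ is Hausdorff, so $y^{n+1}=y$.

The preimages of the neighborhoods of $y$ generate a filter $\F$ on $X$, along which $h(x)\to y$. ``Almost all'' will refer to $\F$. The set
$$L=\{f\in E(X):f\le x^n\text{ for almost all }x\}$$
contains the least idempotent, so it has a maximal element $e$. The set $K=h[H_e]$ is finite and hence closed. For almost all $x$ we have $ex^n=e$ and thus $ex\in H_e$. Passing to the limit gives $h(e)y\in K$.

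We show that $y\in K$. Suppose not, and put
$$M=\{f\in E(X):e\le f\text{ and }h(f)y\notin K\}.$$
Since $h(x^n)y\to y\notin K$, we have $x^n\in M$ for almost all $x$. So $M$ has a minimal element $f$. Since $h(fx^n)y\to h(f)y\notin K$, we also have $fx^n\in M$ for almost all $x$. For these $x$ minimality gives $fx^n=f$. Therefore $f\in L$, and $f=e$ by maximality. This contradicts $h(e)y\in K$.
\end{proof}

\section{Ideally $\Zero$-closed semigroups}\label{s:ideal}

The first lemma and its method of proof are from \cite[\S\S2, 5]{BB}.

\begin{lemma}\label{l:filter} If $X$ is $\Zero$-closed, then $X$ is chain-finite, and $AA$ is not a singleton for any infinite $A\subseteq X$.
\end{lemma}

\begin{proof} The filters on $X$ form a commutative semigroup, in which $pq$ is generated by the sets $BC$ with $B\in p$ and $C\in q$. We identify $X$ with the subsemigroup of principal ultrafilters.

Suppose that an infinite set $A$ is a chain of idempotents or has $|AA|=1$. Take a free ultrafilter $\U\ni A$. In the first case $BB=B$ for all $B\subseteq A$, so $\U\U=\U$. In the second case $\U\U\in X$. Thus $Y=X\cup\{x\U:x\in X^1\}$ is a semigroup. It consists of ultrafilters, since $x\U$ is the image of $\U$ under a map. Give $Y$ the topology inherited from $\beta X$, with the clopen base $\langle B\rangle=\{p\in Y:B\in p\}$, $B\subseteq X$. Multiplication is continuous because $\langle B\rangle\langle C\rangle\subseteq\langle BC\rangle$. So $X$ is a proper dense discrete subsemigroup of $Y\in\Zero$, a contradiction.
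\end{proof}

\begin{lemma}\label{l:Clifford} If $X$ is periodic and ideally $\Zero$-closed, then $X$ is chain-finite and Clifford+finite.
\end{lemma}

\begin{proof} By Lemma~\ref{l:filter}, $X$ is chain-finite. Moreover,
\begin{equation}\label{eq:div}
\text{every infinite set $A\subseteq X$ contains $a,b,c$ with $bc\mid a$,}
\end{equation}
where $a,b,c$ need not be distinct. Otherwise $A$ misses the ideal $I=AAX^1$, so $A$ is an infinite subset of $X/I$ with $AA=\{0\}$, contrary to the same lemma.

Let $\nu(x)$ be the least $k\in\IN$ with $\pi(x)\mid x^k$, and let $X_m=\{x\in X:\nu(x)=m\}$. Thus $X_1=H(X)$.

\begin{claim} The set $X_m$ is finite for every $m\ge2$.
\end{claim}

\begin{proof} If not, Ramsey's theorem gives an infinite $A\subseteq X_m$ whose elements are pairwise incomparable or pairwise comparable. In the first case \eqref{eq:div} forces $a=b=c$. Then $a^2\mid a$ and $a\in X_1$, a contradiction. In the second case $\pi[A]$ is a chain and hence finite, so after shrinking $A$ we have $\pi[A]=\{e\}$. Take $a,b,c$ as in \eqref{eq:div}, named so that $b\mid c$. Then $b^2\mid a$ and
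$$e\mid b^m\mid b^{2(m-1)}\mid a^{m-1},$$
which contradicts $\nu(a)=m$.
\end{proof}

If $x\in X_m$, then the $\lfloor m/2\rfloor$ powers $x^k$ with $m/2\le k<m$ lie in $X_2$. They are distinct, since $x^k=x^l$ with $k<l<m$ would give $\pi(x)\mid x^m=x^{m-(l-k)}$. Hence $X_m=\emptyset$ for $m>2|X_2|+1$, and $X\setminus H(X)=\bigcup_{m\ge2}X_m$ is finite.
\end{proof}

\section{Periodicity and subgroups}\label{s:groups}

In the next proof, as in \cite[\S3]{GCCS}, we keep a space zero-dimensional by adjoining only one generator to a countable subset of a compact group.

\begin{lemma}\label{l:periodic} If $X$ is absolutely $\Zero$-closed, then $X$ is periodic and group-finite.
\end{lemma}

\begin{proof} Fix $a\in X$ and let $P=\{x\in X:x\mid a^n\text{ for some }n\in\IN\}$. Note that $xy\in P$ if and only if $x,y\in P$. Let $\gamma:P\to G$ be the canonical homomorphism to the group of fractions (the Grothendieck group) of $P$. Then $\gamma[P]$ generates $G$, and $\gamma(x)=\gamma(y)$ means that $xz=yz$ for some $z\in P$. Equivalently, $xa^n=ya^n$ for some $n$.

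Suppose that $G$ is infinite. Lemma~\ref{l:torus} gives a homomorphism $h=\varphi\circ\gamma:P\to\IT^\w$ with countable image, and a point $t\in\overline{h[P]}\setminus h[P]$. The semigroup generated by $h[P]\cup\{t\}$ is countable and metrizable, hence zero-dimensional. Adjoin an isolated zero to it and put $h(x)=0$ for $x\in X\setminus P$. This is a homomorphism from $X$ to a member of $\Zero$ with nonclosed image, a contradiction.

So $G$ is finite. Then $\gamma(a^i)=\gamma(a^j)$ for some $i<j$. Hence $a^{i+n}=a^{j+n}$ for some $n$, and $a$ has an idempotent power. If $a$ is itself an idempotent, then $\gamma$ is injective on $H_a\subseteq P$, so $H_a$ is finite.
\end{proof}

The following variant is needed only for condition (2) of Theorem~\ref{t:2}. It is a special case of a result in \cite[\S3]{GCCS}. We use a product of discrete quotients in place of the uniform completion used there.

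\begin{lemma}\label{l:injective} If $X$ is bounded and injectively $\Zero$-closed, then $X$ is group-finite.
\end{lemma}

\begin{proof} Fix $e\in E(X)$. The group $G=H_e$ acts on the ideal $eX$ by multiplication. For each character $\chi$ of $G$, the orbits of $\ker\chi$ in $eX$ and the singletons outside $eX$ are the classes of a congruence. Let $q_\chi:X\to X_\chi$ be the quotient map, with $X_\chi$ discrete, and consider
$$\textstyle q=(q_\chi)_\chi:X\to\prod_\chi X_\chi\in\Zero.$$
The map $q$ is injective. Indeed, if $x\ne y$ and $q(x)=q(y)$, then $x\in eX$ and $y=xg$ for some $g\in G$ outside the stabilizer $S$ of $x$. Choose $\chi$ trivial on $S$ but not at $g$. Then $xg\notin x\ker\chi$, so $q_\chi(x)\ne q_\chi(y)$, a contradiction.

Thus $q[X]$ is closed. As $G$ is bounded, each group $q_\chi[G]\cong\chi[G]$ is finite. Therefore $q[G]=q[X]\cap\prod_\chi q_\chi[G]$ is compact. Each character $\chi$ factors through $q_\chi$, so it is continuous in the resulting compact topology on $G$. Consequently every homomorphism $G\to\IT^\w$ has compact image, and $G$ is finite by Lemma~\ref{l:torus}.
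\end{proof}

\section{Boundedness of absolutely $\Zero$-closed semigroups}\label{s:bounded}

By Lemmas~\ref{l:periodic} and \ref{l:Clifford}, every absolutely $\Zero$-closed commutative semigroup is periodic, group-finite, chain-finite and Clifford+finite. To prove that it is bounded, we begin with an algebraic reduction.

\begin{lemma}\label{l:reduce} Let $X$ be periodic, group-finite, chain-finite and unbounded. Then $X^1$ has an unbounded homomorphic image $M$ such that $xM$ is bounded for every $x\in M\setminus\{1\}$.
\end{lemma}

\begin{proof} Choose a minimal idempotent $s\in X^1$ for which $N=sX^1$ is unbounded. The monoid $N$ is a homomorphic image of $X^1$, with identity $s$ and finite group of units $H_s$. Let $x\in N\setminus H_s$, and let $f=x^k$ be its idempotent power. Then $f<s$, so $fX^1$ is bounded. Since $fX^1$ contains the $k$-th powers of all elements of $xN$, the ideal $xN$ is bounded too.

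Let $M=\{xH_s:x\in N\}$ be the quotient of $N$ by its group of units. We have shown that each nonidentity element of $M$ generates a bounded ideal. If $(xH_s)^n$ is an idempotent, then $x^{2n}=x^ng$ for some $g\in H_s$, so $x^{n|H_s|}$ is an idempotent. Since $N$ is unbounded, so is $M$.
\end{proof}

The antichain, the ideal $I$ and the sets $U_k$ in the next proof are adapted from \cite[\S6]{ACS}. Lemma~\ref{l:reduce} supplies property (b), which makes a one-point extension possible.

\begin{lemma}\label{l:bounded} If $X$ is absolutely $\Zero$-closed, then $X$ is bounded.
\end{lemma}

\begin{proof} Suppose not, and take $M$ from Lemma~\ref{l:reduce}. Adjoining an identity adds at most one point to a homomorphic image, so $X^1$ and $M$ are absolutely $\Zero$-closed. The set $M\setminus\{1\}$ is an ideal, because $xy=1$ implies that $xM=M$ is unbounded.

Since $M$ is periodic, Clifford+finite and unbounded, its subgroups contain elements of arbitrarily large order. These subgroups are finite, so there are distinct idempotents $e_n$ and elements $a_n\in H_{e_n}$ of order greater than $n$, for $n\in\IN$. By Ramsey's theorem and chain-finiteness, we may pass to a subsequence and assume that the $e_n$ are pairwise incomparable. In particular, $e_n\ne1$.

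Let $I$ be the ideal of all elements of $M$ that divide no $e_n$. It misses $1$ and all the groups $H_{e_n}$. Observe that
$$x\nmid e_n\quad\Ra\quad xH_{e_n}\subseteq I.$$
Indeed, if $g\in H_{e_n}$ and $xg\mid e_m$, then $e_n\mid e_m$, so $m=n$ and $x\mid e_n$. Hence $I\ne\emptyset$, and the semigroup $S=M/I$ has two properties:
\begin{itemize}
\item[(a)] $H_{e_m}H_{e_n}=\{0\}$ whenever $m\ne n$;
\item[(b)] if $x\in S\setminus\{0,1\}$, then $xH_{e_n}=\{0\}$ for all but finitely many $n$.
\end{itemize}
For (b), note that $x\mid e_n$ implies $a_n\in xM$, and the bounded semigroup $xM$ contains only finitely many $a_n$.

Add a new point $\infty$ to $S$, and extend the multiplication to $Y=S\cup\{\infty\}$ by
$$1\cdot\infty=\infty\cdot1=\infty,\qquad y\cdot\infty=\infty\cdot y=0\quad(y\in Y\setminus\{1\}).$$
This operation is associative. Indeed, $S\setminus\{1\}$ is a subsemigroup, so a triple product with a factor $\infty$ and no factor $1$ is zero in both bracketings. For $k\in\IN$ put
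$$U_k=\{0\}\cup\{a_n^p:n\in\IN,\ 2\le p\le n/k\},\qquad V_k=\{\infty\}\cup\{a_n:n\ge k\},$$
$$W_k=U_k\cup V_k=\{0,\infty\}\cup\{a_n^p:n\in\IN,\ 1\le p\le n/k\}.$$
Take the sets $U_k$ as a neighborhood base at $0$, take the sets $V_k$ as a neighborhood base at $\infty$, and make all other points isolated. We have $\bigcap_kW_k=\{0,\infty\}$, and $U_1\cap V_1=\emptyset$ because $a_n$ has order greater than $n$. So $Y$ is Hausdorff and the basic sets are clopen.

Multiplication is clearly continuous at pairs of isolated points and at pairs with a coordinate $1$. If $x\in S\setminus\{0,1\}$, then (b) gives $xW_k=\{0\}$ for large $k$, which proves continuity at $(x,0)$ and $(x,\infty)$. Finally, (a) and addition of exponents give
$$W_{2k}W_{2k}\subseteq U_k,$$
which proves continuity at the points of $\{0,\infty\}^2$.

Thus $Y\in\Zero$. Since $a_n\to\infty$, the homomorphic image $S$ of $M$ is not closed in $Y$, a contradiction.
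\end{proof}

\section{Proof of Theorem~\ref{t:2}}\label{s:2}

As $\Zero\subseteq\C$, each kind of $\C$-closedness implies the same kind of $\Zero$-closedness. So $(1)\Ra(2)$ follows from the definitions and Lemma~\ref{l:bounded}, $(2)\Ra(3)$ from Lemma~\ref{l:injective}, and $(3)\Ra(4)$ from Lemma~\ref{l:Clifford}. As $\C\subseteq\Haus$, Lemma~\ref{l:if} gives $(4)\Ra(1)$. \qed

\section{Proof of Theorem~\ref{t:1}}\label{s:1}

The implications $(4)\Ra(1)$ and $(2)\Ra(3)$ are immediate. For the other two we use the doubling of a point from \cite[Proposition 3.1]{BB2} and a map to a Cantor cube as in \cite[\S3]{ACS}.
\smallskip

$(1)\Ra(2)$. Only projective discreteness needs proof. Suppose that a homomorphic image $Y\in\One$ of $X$ has a nonisolated point $y$. Let $Y'=Y\cup\{y'\}$, where $Y$ is an open subspace and the new point $y'$ has basic neighborhoods $(U\setminus\{y\})\cup\{y'\}$, with $U$ open in $Y$ and $y\in U$. The space $Y'$ is $T_1$, and the retraction $r:Y'\to Y$ with $r(y')=y$ is continuous. So $u*v=r(u)r(v)$ is a continuous associative operation on $Y'$ extending that of $Y$. But $Y$ is not closed in $Y'$, which contradicts (1).
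\smallskip

$(3)\Ra(4)$. A homomorphic image of $X$ in a member of $\Zero$ is a discrete copy of a quotient of $X$, and is therefore closed. Thus $X$ is absolutely $\Zero$-closed. By Lemmas~\ref{l:periodic} and \ref{l:Clifford} it is group-finite and Clifford+finite, so it remains to show that $E(X)$ is finite. Define $h:X\to\{0,1\}^{E(X)}$ by letting $h(x)(e)=1$ if and only if $x\mid e$. This map is a homomorphism for coordinatewise multiplication, and it is injective on $E(X)$. Its image is closed and discrete in a compact space, hence finite. \qed

\end{document}
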